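\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\U}{\mathbf{U}}
\newcommand{\UU}{\widehat{\mathbf{U}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\id}{\mathrm{id}}
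\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\begin{document}
\title[The Suzuki functor and the two centres]{The Suzuki functor and the two centres:\\ a short proof of surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przezdziecki proved that the Suzuki functor induces a surjection from the centre of the completed enveloping algebra of affine $\mathfrak{gl}_n$ at the critical level onto the centre of the rational Cherednik algebra of $\Sn$ at $t=0$. We give a short proof of this theorem. The filtered version of the functor and the inductive estimates on normally ordered products in the original argument are replaced by a count of the factors in a PBW monomial. The same count, combined with a Vandermonde argument, shows that the image of the map is central.
\end{abstract}

\maketitle

\section{Introduction}

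Building on work with Arakawa and Tsuchiya \cite{AS,AST}, Suzuki \cite{Suz} made certain spaces of coinvariants of $\widehat{\mathfrak{gl}}_n$-modules into modules over the rational Cherednik algebra of type A. His functor was studied further by Varagnolo and Vasserot \cite{VV}, and was extended to the critical level by Przezdziecki \cite{Prz}. At that level the Cherednik parameter $t$ vanishes, and both sides acquire a large centre. The centre $\fZ$ on the affine side is the algebra of functions on opers on the punctured disc \cite{FF}. The centre $\cZ$ on the Cherednik side is the algebra of functions on the Calogero--Moser space \cite{EG}. The main theorem of \cite{Prz} is that the functor induces a surjection $\fZ\to\cZ$. The purpose of this note is to prove it more simply.

\subsection{The main result.}
Let $\cH$ be the rational Cherednik algebra of $\Sn$ at $t=0$, and let $\F$ be the Suzuki functor at the critical level. There is an explicit $\widehat{\mathfrak{gl}}_n$-module $\bH$ with $\F(\bH)\cong\cH$. Let $\mathscr{C}_{\bH}$ be the category of quotients of direct sums of copies of $\bH$. For $z\in\fZ$, write $z_M$ for the action of $z$ on a module $M$. Full definitions are given in \S\ref{sec:prelim} and \S\ref{sec:functor}.

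\begin{thmm}[{\cite[Theorems D and E]{Prz}}]\label{thm:A}
There is a unique algebra homomorphism $\Theta\colon\fZ\to\cZ$ such that $\F(z_M)$ is the action of $\Theta(z)$ on $\F(M)$, for all $z\in\fZ$ and $M\in\mathscr{C}_{\bH}$. This homomorphism is surjective.
\end{thmm}

We also recover the formulae that accompany the theorem in \cite{Prz}. They concern the Segal--Sugawara operators $\T_k[d]\in\fZ$ ($k\geq1$, $d\in\Z$) of Chervov and Molev. Put $\p_{a,b}=\sum_i x_i^ay_i^b\in\cH$, and let $h_a$ be the complete homogeneous symmetric polynomial of degree $a$.

\begin{thmm}[{cf.\ \cite[Theorem 10.6]{Prz}}]\label{thm:B}
Let $k\geq1$.
\begin{enumerate}[label=\alph*),font=\textnormal,leftmargin=1cm]
\item We have $\Theta(\T_k[d])=0$ for $d>k$, and $\Theta(\T_k[k])=(-1)^k\p_{0,k}$.
\item For $a\geq1$, the difference
\[ \Theta(\T_k[k-1-a])-(-1)^{k-1}k\,\p_{a,k-1} \]
is a linear combination of PBW monomials of $x$-degree less than $a$ and $y$-degree less than $k-1$.
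\item For $a\geq0$, we have $\Theta(\T_1[-a])=\p_{a,0}$ and
\[ \Theta(\T_2[-a])=-2\p_{a+1,1}+2\sum_{i<j}h_a(x_i,x_j)s_{ij}+\big((n+1)a+n-1\big)\p_{a,0}. \]
\end{enumerate}
\end{thmm}

\subsection{The method and earlier work.}
The only earlier proof of Theorem \ref{thm:A} that we know is the one in \cite{Prz}. We keep its last step: the elements $\Theta(\T_k[d])$ have multisymmetric power sums as their symbols, and these generate $\gr\cZ$. Mukhin, Tarasov and Varchenko \cite[\S2]{MTV} had used a step of the same kind in identifying $\cZ$ with a Bethe algebra of the Gaudin model.

The work lies in finding the symbols. In \cite{Prz} this is done inside $\bH$, with respect to an ``absolute height'' filtration. That requires a filtered lift of the functor (\S9 there), a decomposition of the Segal--Sugawara vectors by the affine Harish-Chandra homomorphism (\S10), and a multi-case induction on normally ordered products (Appendix A).

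We pass to $\cH$ first and look only at the degree in $y$. Write a monomial in the $e_{ij}[r]$ with its positive modes on the right. Its image in $\cH$ vanishes unless all of those modes have the form $e_{ii}[1]$, and then the $y$-degree of the image is their number. It follows that only the PBW symbol of $\T_k[d]$ contributes to the leading term, and within that symbol only the monomials $e_{ii}[-a]\,e_{ii}[1]^{k-1}$. This count is Lemma \ref{lem:count}, and it replaces all three of the steps above. Its case $a=1$ also yields $\Ima\Theta\subseteq\cZ$, which in \cite{Prz} rests on a centralizer computation using the Dunkl embedding.

The tools behind the count are familiar from the Gaudin model. Splitting a central element into its positive and non-positive modes is standard there; see \cite{FFR} and \cite[\S3.1]{MTV}. Sorting terms by the number of factors evaluated at an irregular singular point is how Rybnikov \cite[\S4]{Ryb} recognizes the shift of argument subalgebra; see also \cite{FFTL}. Lemma \ref{lem:descend}, Proposition \ref{pro:regular} and Lemma \ref{lem:commute} are due to Przezdziecki, the first extending \cite{Suz,VV}. We include proofs of them, so that no result of \cite{Prz} is assumed. Our outside inputs are the PBW theorems and the centrality of the operators $\T_k[d]$.

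\subsection{Structure of the paper.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:functor} recalls the functor and defines $\Theta$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:surj}, where a reader who knows \cite{Prz} may begin after looking at \eqref{eq:symbol} and \eqref{eq:factor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The affine Lie algebra.}
Fix $n\geq1$. Let $\g=\mathfrak{gl}_n(\C)$, with matrix units $e_{ij}$, identity matrix $\id$ and diagonal subalgebra $\ft$. The enveloping algebra $\U$ of $\widehat{\mathfrak{gl}}_n$ at the critical level has generators $X[r]=X\otimes t^r$ ($X\in\g$, $r\in\Z$), linear in $X$, and relations
\[ [X[r],Y[s]]=[X,Y][r+s]+r\delta_{r+s,0}\big(\Tr X\Tr Y-n\Tr XY\big). \]
Let $I_r$ be the left ideal generated by $t^r\g[t]$. Let $\UU=\varprojlim\U/I_r$, and let $\fZ$ be the centre of $\UU$. A $\U$-module is \emph{smooth} if every vector is killed by some $I_r$. The algebra $\UU$ acts on smooth modules.

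A \emph{monomial} $e_{i_1j_1}[r_1]\cdots e_{i_lj_l}[r_l]$ has \emph{length} $l$ and \emph{height} $r_1+\dots+r_l$. Let $\U(l,d)$ be the span of the monomials of length at most $l$ and height $d$. Permuting the factors of such a monomial changes it by an element of $\U(l-1,d)$. Hence $\U(l,d)$ is spanned by those of its monomials which are \emph{ordered}, meaning of the form $u_-u_+$ with
\[ u_-\in\U_-:=U(\g[t^{-1}]),\qquad u_+\in\U_+:=U(t\g[t]). \]
Note that the zero modes belong to $\U_-$.

\subsection{Segal--Sugawara operators.}
Let $E[r]$ be the matrix $(e_{ij}[r])$, and let $\tau$ be a symbol with $[\tau,X[r]]=-rX[r-1]$. Expand $\Tr(\tau+E[-1])^k$ with the powers of $\tau$ on the right, and let $\T_k$ be the constant term. It is the sum of $\Tr E[-1]^k$ and a combination of shorter monomials of height $-k$ in negative modes. For example, $\T_1=\id[-1]$ and $\T_2=\Tr E[-1]^2+\id[-2]$.

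Put $X(\zeta)=\sum_rX[r]\zeta^{-r-1}$. The field attached to a monomial $X_1[-j_1]\cdots X_l[-j_l]$ in negative modes is the normally ordered product of the series $\partial_\zeta^{j_i-1}X_i(\zeta)/(j_i-1)!$. Write the field attached to $\T_k$ as $\sum_d\T_k[d]\zeta^{-d-k}$, with $\T_k[d]\in\UU$.

\begin{thm}[{\cite[\S\S2--3]{CM}; see also \cite[\S4.3]{Fre}}]
For all $k\geq1$ and $d\in\Z$, the element $\T_k[d]$ lies in $\fZ$.
\end{thm}

For a monomial $X_1[-j_1]\cdots X_l[-j_l]$ of height $-k$, the coefficient of $\zeta^{-d-k}$ in its field is a sum over $r_1+\dots+r_l=d$. Each term is a scalar times the product of the $X_i[r_i]$, arranged so that the factors with $r_i\geq0$ stand on the right. The scalars are $1$ if all $j_i=1$. Since $t^2\g[t]$ is an ideal of $\g[t]$, the terms with some $r_i\geq2$ lie in $I_2$, and only finitely many other terms remain. So the image of $\T_k[d]$ in $\U/I_2$ is represented by an element of
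\begin{equation}\label{eq:symbol}
\sum_{\substack{r_1+\dots+r_k=d\\ r_1,\dots,r_k\leq1}}\ \sum_{i_1,\dots,i_k}e_{i_1i_2}[r_1]\,e_{i_2i_3}[r_2]\cdots e_{i_ki_1}[r_k]\ +\ \U(k-1,d).
\end{equation}
The order of the factors in each product is immaterial here. Apart from centrality, the proof of Theorem \ref{thm:A} uses nothing about $\T_k[d]$ except \eqref{eq:symbol}.

\subsection{The rational Cherednik algebra.}
The algebra $\cH$ is generated by $\C\Sn$ and the polynomial rings $\C[x]=\C[x_1,\dots,x_n]$ and $\C[y]=\C[y_1,\dots,y_n]$, subject to
\begin{equation}\label{eq:rel}
\begin{gathered}
wx_i=x_{w(i)}w,\qquad wy_i=y_{w(i)}w\qquad(w\in\Sn),\\
[y_i,x_j]=s_{ij}\quad(j\neq i),\qquad[y_i,x_i]=-\sum_{j\neq i}s_{ij},
\end{gathered}
\end{equation}
where $s_{ij}$ is the transposition of $i$ and $j$. Its centre is $\cZ$.

By \cite[Theorem 1.3]{EG}, the \emph{PBW monomials} $fwg$ form a basis of $\cH$, where $w\in\Sn$ and $f\in\C[x]$, $g\in\C[y]$ are monomials. We call $\deg f$ the $x$-degree and $\deg g$ the $y$-degree. The filtration by total degree has $\gr\cH=\C[x,y]\rtimes\Sn$. The \emph{height} $\deg g-\deg f$ defines a grading on $\cH$. Let $\cH^{\leq b}$ be the span of the PBW monomials of $y$-degree at most $b$, and put $\cA=\cH^{\leq0}=\C[x]\rtimes\Sn$.

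The next lemma is classical; cf.\ \cite[Chapter II]{Weyl}.

\begin{lem}\label{lem:weyl}
The centre of $\C[x,y]\rtimes\Sn$ is $\C[x,y]^{\Sn}$. It is generated by the power sums $\p_{a,b}$ with $a+b\geq1$.
\end{lem}

\begin{proof}
If $\sum_wf_ww$ commutes with every $y_i$, then $f_w(y_{w(i)}-y_i)=0$ for all $i$, so $f_w=0$ for $w\neq1$. This gives the first claim. The invariants are the symmetric tensors in $R^{\otimes n}$, where $R$ is a polynomial ring in two variables. They are therefore spanned by the products $\prod_iq(x_i,y_i)$ with $q\in R$. By Newton's identities, such a product is a polynomial in the sums $\sum_iq(x_i,y_i)^j$, and these are linear combinations of the $\p_{a,b}$.
\end{proof}

\section{The Suzuki functor}\label{sec:functor}

\subsection{Definition of the functor.}
Let $\mathbf{V}^*$ be the dual of the vector representation, so that $e_{kl}e_j^*=-\delta_{jk}e_l^*$. Set $\bV=\C[x]\otimes(\mathbf{V}^*)^{\otimes n}$, and write $X^{(i)}$ for the action of $X\in\g$ on the $i$-th copy of $\mathbf{V}^*$. The algebra $\cA$ acts on $\bV$, with $\Sn$ permuting the variables and the tensor factors simultaneously.

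For a smooth module $M$, the Lie algebra $\g[t^{-1}]$ acts on $\bV\otimes M$ by
\[ \Delta(X[-r])=\sum_jx_j^rX^{(j)}+X[-r]\qquad(r\geq0), \]
and $\F(M)$ is the space of coinvariants. Equivalently,
\[ \F(M)=\bV\otimes_{\U_-}M,\qquad\text{where}\quad v\cdot X[-r]=-\sum_jx_j^rX^{(j)}v. \]
The generator $y_i$ acts through the operator
\begin{equation}\label{eq:y}
\bar y_i=\sum_{j\neq i}\frac{1}{x_i-x_j}\big(s_{ij}-\Omega^{(i,j)}\big)+\sum_{p\geq0}\sum_{k,l}x_i^p\,e_{kl}^{(i)}\,e_{lk}[p+1]
\end{equation}
on $\bV\otimes M$. Here $\Omega^{(i,j)}=\sum_{k,l}e_{kl}^{(i)}e_{lk}^{(j)}$ exchanges two tensor factors and fixes the variables, so the first sum is made of divided differences. This is the functor of \cite[\S5]{Prz} at the critical level. Lemma \ref{lem:descend} and Proposition \ref{pro:regular} verify that $\F(M)$ is an $\cH$-module for all $M\in\mathscr{C}_{\bH}$, which is all that we use.

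\begin{lem}\label{lem:descend}
The operators $x_i$, $w$ and $\bar y_i$ satisfy \eqref{eq:rel} and descend to $\F(M)$.
\end{lem}

\begin{proof}
The relations \eqref{eq:rel} are immediate from \eqref{eq:y}, and $\cA$ commutes with $\Delta$. The Lie algebra $\g[t^{-1}]$ is generated by the elements $X[0]$, $X[-1]$ and $\id[-r]$, so it is enough to show that $\bar y_i$ preserves the sum of their images. It commutes with $\Delta(X[0])$ because $\sum e_{kl}\otimes e_{lk}$ is invariant. It commutes with $\Delta(\id[-r])$ because $\sum_jx_j^r$ is symmetric and $\id[-r]$ is central.

For $X[-1]$, put $Y_{kl}=[e_{lk},X]$. Invariance says that $\sum[e_{kl},X]\otimes e_{lk}=-\sum e_{kl}\otimes Y_{kl}$. Hence the $j$-th term of the first sum in \eqref{eq:y} contributes $[\Omega^{(i,j)},X^{(j)}]$ to the commutator with $\Delta(X[-1])$, while the contribution of the sum over $p$ telescopes. We get
\[ [\bar y_i,\Delta(X[-1])]=\sum_{k,l}\Big(\sum_{j\neq i}Y_{kl}^{(j)}+Y_{kl}[0]\Big)e_{kl}^{(i)}+\big(\Tr(X)\,\id-nX\big)^{(i)}, \]
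where the last term comes from the cocycle. That term equals $\sum Y_{kl}^{(i)}e_{kl}^{(i)}$, since $A^{(i)}B^{(i)}=-(BA)^{(i)}$ for matrices $A,B$, and $\sum e_{kl}Y_{kl}=nX-\Tr(X)\,\id$. So the commutator is $\sum\Delta(Y_{kl}[0])\,e_{kl}^{(i)}$, which proves the lemma.
\end{proof}

\subsection{The regular module.}
Define an algebra homomorphism
\[ \beta\colon\U_+\to\C[y],\qquad e_{ij}[r]\mapsto-\delta_{ij}\delta_{r,1}\,y_i. \]
Let $t\g[t]$ act on $\C[y]$ through $\beta$, and let each $e_{ii}[0]$ act by $1$. The module $\bH$ of \cite[\S7.1]{Prz} is
\[ \bH=\U\otimes_{U(\ft\oplus t\g[t])}\C[y]. \]
It is smooth and is generated by $1_{\bH}=1\otimes1$. The annihilator of $1_{\bH}$ is the left ideal generated by $I_2$, the $e_{ii}[0]-1$, and the $e_{ij}[1]$ with $i\neq j$. We regard $\C[y]$ as a subspace of $\bH$, and put $e^*=e_1^*\otimes\dots\otimes e_n^*\in\bV$.

\begin{pro}\label{pro:regular}
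The map
\[ \Upsilon\colon\cH\to\F(\bH),\qquad fg\mapsto fe^*\otimes g\qquad(f\in\cA,\ g\in\C[y]), \]
is bijective. It carries left multiplication by $x_i$, $w$, $y_i$ to the operators $x_i$, $w$, $\bar y_i$.
\end{pro}

\begin{proof}
By the PBW theorem, $\bH=\U_-\otimes_{U(\ft)}\C[y]$. Therefore
\[ \F(\bH)=\bV\otimes_{U(\ft)}\C[y]=\bV_1\otimes\C[y], \]
where $\bV_1$ is the weight space on which every $e_{ii}[0]$ acts from the right by $1$. This space is the free $\cA$-module on $e^*$, so $\Upsilon$ is an $\cA$-linear bijection.

On $e^*\otimes g$ the first sum in \eqref{eq:y} vanishes, and in the second only the term with $p=0$ and $k=l=i$ survives. Thus $\bar y_i(e^*\otimes g)=e^*\otimes y_ig$. Since $y_i$ and $\bar y_i$ are moved past elements of $\cA$ by the same rules \eqref{eq:rel}, they agree everywhere.
\end{proof}

The functor $\F$ preserves direct sums and surjections. So for $M\in\mathscr{C}_{\bH}$ the space $\F(M)$ is a quotient of a direct sum of copies of $\F(\bH)\cong\cH$, and in particular an $\cH$-module.

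\subsection{The map $\Theta$.}
Define a linear map
\[ \theta\colon\UU\to\cH,\qquad\theta(u)=\Upsilon^{-1}(e^*\otimes u1_{\bH}), \]
which factors through $\U/I_2$, and let $\Theta$ be its restriction to $\fZ$. An endomorphism of the left module $\cH$ is right multiplication by the image of $1$. Hence $\F(z_{\bH})$ is right multiplication by $\Theta(z)$. As $\fZ$ is commutative, $\Theta\colon\fZ\to\cH$ is an algebra homomorphism with commutative image. It is the map defined in \cite[\S8.3]{Prz}.

For $u_-\in\U_-$, define $\alpha(u_-)\in\cA$ by declaring $\alpha(u_-)e^*$ to be the component of $e^*\cdot u_-$ in $\bV_1$. In $\F(\bH)$ we have $e^*\otimes u_-u_+1_{\bH}=e^*\cdot u_-\otimes\beta(u_+)$, and the other weight components contribute zero. So
\begin{equation}\label{eq:factor}
\theta(u_-u_+)=\alpha(u_-)\,\beta(u_+),\qquad\alpha(e_{ij}[-a])=\delta_{ij}\,x_i^a\quad(a\geq0).
\end{equation}
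Both $\alpha$ and $\beta$ preserve height, and hence so does $\theta|_{\U}$.

\begin{lem}\label{lem:commute}
The image of $\Theta$ commutes with $\C[y]$ and with $\Sn$.
\end{lem}

\begin{proof}
Let $z\in\fZ$. Multiplication by $y_i$ on $\C[y]$ induces a module endomorphism of $\bH$, which commutes with $z_{\bH}$. The functor $\F$ takes it to right multiplication by $y_i$. So $\Theta(z)$ commutes with $y_i$.

Now view $s=s_{ij}$ as a permutation matrix. Conjugation by $s$ preserves the annihilator of $1_{\bH}$, so it induces a linear automorphism $s_{\bH}$ of $\bH$. The image of $z$ in $\U/I_2$ is killed by $\operatorname{ad}\g$, so it is fixed by the connected group $GL_n(\C)$, which acts locally finitely on $\U/I_2$. Therefore $s_{\bH}$ commutes with $z_{\bH}$. The operator $1\otimes s^{\otimes n}\otimes s_{\bH}$ on $\bV\otimes\bH$ normalizes $\Delta(\g[t^{-1}])$, and it commutes with $\cA$ and with every operator \eqref{eq:y}. It thus induces an $\cH$-module endomorphism of $\F(\bH)$ which commutes with $\F(z_{\bH})$. This endomorphism sends $e^*\otimes1_{\bH}$ to $s_{ij}e^*\otimes1_{\bH}$, so it is right multiplication by $s_{ij}$.
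\end{proof}

\section{Surjectivity of $\Theta$}\label{sec:surj}

\subsection{Leading terms.}
The following count is the key step.

\begin{lem}\label{lem:count}
If $d>l$ then $\theta(\U(l,d))=0$. If $d<l$ then $\theta(\U(l,d))\subseteq\cH^{\leq l-1}$.
\end{lem}

\begin{proof}
Let $u_-u_+$ be an ordered monomial of length at most $l$ and height $d$, with $\theta(u_-u_+)\neq0$. By \eqref{eq:factor}, $u_+$ is a product of factors of the form $e_{ii}[1]$. If there are $b$ of them, then $\theta(u_-u_+)\in\cH^{\leq b}$. Since $u_-$ has non-positive height, $d\leq b\leq l$. If $b=l$, then $u_-=1$ and so $d=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, parts a) and b)]
We apply $\theta$ to \eqref{eq:symbol}, with each product written as an ordered monomial. If $d>k$, the result is zero by Lemma \ref{lem:count}. If $d=k$, the lemma shows that $\U(k-1,k)$ contributes nothing. The sum is then $\Tr E[1]^k$, whose image is $(-1)^k\p_{0,k}$. This proves a).

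Let $d=k-1-a$ with $a\geq1$, and compute modulo $\cH^{\leq k-2}$. As $d<k-1$, the lemma again shows that $\U(k-1,d)$ contributes nothing. By \eqref{eq:factor}, a product $e_{i_1i_2}[r_1]\cdots e_{i_ki_1}[r_k]$ can contribute only if $k-1$ of its factors have the form $e_{ii}[1]$. The remaining factor then has $r_j=-a$. The indices run round a cycle, so they all coincide. There are $k$ possible positions for the remaining factor, whence
\[ \Theta(\T_k[d])\equiv k\sum_i\theta\big(e_{ii}[-a]\,e_{ii}[1]^{k-1}\big)=(-1)^{k-1}k\,\p_{a,k-1}\pmod{\cH^{\leq k-2}}. \]
Both sides have height $k-1-a$. A PBW monomial of this height and of $y$-degree less than $k-1$ has $x$-degree less than $a$. This proves b).
\end{proof}

\subsection{The main result.}
We first show that $\Theta$ takes values in the centre.

\begin{pro}\label{pro:central}
We have $\Ima\Theta\subseteq\cZ$.
\end{pro}

\begin{proof}
Let $\xi\in\Ima\Theta$. It commutes with $\Ima\Theta$ and, by Lemma \ref{lem:commute}, with the subalgebra $\mathcal{B}$ generated by $\Sn$ and $\C[y]$. Theorem \ref{thm:B}.b) with $a=1$ shows that $\p_{1,b}\in\Ima\Theta+\mathcal{B}$ for every $b\geq0$. Hence
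\[ 0=[\xi,\p_{1,b}]=\sum_i[\xi,x_i]\,y_i^b\qquad(b\geq0). \]
It follows that $\sum_i[\xi,x_i]\,q(y_i)=0$ for every polynomial $q(u)$ with coefficients in $\C[y]$. Taking $q(u)=\prod_{j\neq i}(u-y_j)$ gives $[\xi,x_i]\prod_{j\neq i}(y_i-y_j)=0$. Since $\cH$ is a free right $\C[y]$-module, $[\xi,x_i]=0$. So $\xi$ commutes with all the generators of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{pro:central}, $\F(z_{\bH})$ is also left multiplication by $\Theta(z)$. This identity passes to direct sums and quotients, so it holds for every $M\in\mathscr{C}_{\bH}$. The case $M=\bH$ gives uniqueness.

Filter $\cH$ and its subalgebras by total degree. By parts a) and b) of Theorem \ref{thm:B}, the algebra $\gr\Ima\Theta$ contains every $\p_{a,b}$ with $a+b\geq1$. The symbol of a central element is central in $\gr\cH$, so Lemma \ref{lem:weyl} gives
\[ \C[x,y]^{\Sn}\subseteq\gr\Ima\Theta\subseteq\gr\cZ\subseteq\C[x,y]^{\Sn}. \]
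Thus each non-zero element of $\cZ$ differs from an element of $\Ima\Theta$ by an element of $\cZ$ of smaller degree. By induction on the degree, $\Ima\Theta=\cZ$.
\end{proof}

\begin{rem}
The equality $\gr\cZ=\C[x,y]^{\Sn}$ of \cite[Theorem 3.3]{EG} was not used. It follows from the last display.
\end{rem}

\subsection{Operators of order one and two.}
It remains to prove the exact formulae, which were not needed for Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:B}, part c)]
The first formula follows from $\T_1[-a]=\id[-a]$ and \eqref{eq:factor}. For the second, we expand the field attached to $\T_2$. The image of $\T_2[-a]$ in $\U/I_2$ is represented by
\[ 2\Tr\big(E[-a-1]E[1]\big)+\sum_{b=1}^a\Tr\big(E[-b]E[b-a]\big)+\Tr\big(E[-a]E[0]\big)+(a-1)\,\id[-a]. \]
By \eqref{eq:factor}, the first and last terms map to $-2\p_{a+1,1}$ and $(a-1)\p_{a,0}$.

Let $b,c\geq0$. For $i\neq j$ we have $e^*\cdot e_{ij}[-b]e_{ji}[-c]=(x_i^{b+c}+x_i^bx_j^cs_{ij})e^*$. For $i=j$ the second summand is absent. Therefore
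\[ \theta\big(\Tr(E[-b]E[-c])\big)=n\,\p_{b+c,0}+\sum_{i\neq j}x_i^bx_j^cs_{ij}, \]
which is symmetric in $b$ and $c$. So the $a+1$ middle terms contribute
\[ n(a+1)\p_{a,0}+2\sum_{i<j}h_a(x_i,x_j)s_{ij}. \]
Adding the three contributions gives the formula.
\end{proof}

\begin{rem}
The operator $\T_{k,l}$ of \cite{Prz} is our $\T_k[-k-l]$. With this substitution, Theorem \ref{thm:B} gives statements (i)--(v) of \cite[Theorem 10.6]{Prz}, subject to two points.

First, \cite[\S3.1]{Prz} presents $\cH$ with the opposite sign in the second line of \eqref{eq:rel}. We have used the sign that the operators \eqref{eq:y} satisfy. The two algebras are isomorphic via $y_i\mapsto-y_i$.

Second, the coefficient of $\p_{l+3,1}$ in statement (iii) is printed there as $-1$. The value $-2$ found above is the one required by statement (v) of the same theorem.
\end{rem}

\end{document}
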